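\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\F{\mathbb{F}}
\def\mL{\mathcal{L}}
\def\E{\mathbb{E}}
\def\Rl{R_q^{\rm lin}}
\def\RG{R_{\rm GV}}

\title[LRCs beyond the Gilbert--Varshamov bound]{Locally repairable codes exceeding the Gilbert--Varshamov bound over prime and small finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The linear locally repairable codes known to exceed the asymptotic Gilbert--Varshamov bound live over large non-prime fields. We prove that the bound is also exceeded over prime fields and over small fields. For locality $2$ this holds over every field with at least $11$ elements. For any locality $r\ge2$ it holds over every field with at least $(2r+2)^{2r+2}$ elements. As the field grows, the improvement extends to every fixed relative distance, and the gap to the Singleton type bound shrinks by the factor $r/(r+1)$. The codes come from function fields over $\F_{q^r}$, so no information about Ihara's constant of $\F_q$ is needed. The same method shows that the classical Gilbert--Varshamov bound is not tight for any alphabet of size at least $42$. The previous threshold, due to Zinoviev and Litsyn, was $46$.
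\end{abstract}

\maketitle

\section{Introduction}
Locally repairable codes allow a storage system to rebuild a lost symbol from a few others \cite{GHSY12}. A basic asymptotic question is whether they can do better than random codes with the same locality. Function fields give a positive answer over large non-prime fields \cite{BTV17,LMX17,MX19}. This paper gives a positive answer over prime fields and over fields as small as $\F_{11}$.

\subsection{Locally repairable codes and some bounds}
A code $C\subseteq\F_q^n$ has locality $r$ if each coordinate $i$ has a set $I_i$ of at most $r$ other coordinates such that codewords agreeing on $I_i$ also agree at $i$. Let $k_q(n,d,r)$ be the largest dimension of a linear code of length $n$, minimum distance at least $d$ and locality $r$. Put
\[
\Rl(r,\delta)=\limsup_{n\to\infty}\frac{k_q(n,\lfloor\delta n\rfloor,r)}{n}.
\]
The Singleton type bound \cite{GHSY12} gives $\Rl(r,\delta)\le\frac r{r+1}(1-\delta)$. Sharper upper bounds appear in \cite{CM15,Ro20}.

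The $[r+1,r,2]$ parity-check code over $\F_q$ has weight enumerator
\begin{equation}\label{eq:W}
W_r(s)=\frac1q\Big([1+(q-1)s]^{r+1}+(q-1)(1-s)^{r+1}\Big).
\end{equation}
The Gilbert--Varshamov (GV) bound for locally repairable codes \cite{CM15,TBF16} states that, for $0<\delta\le1-1/q$, the rate $\Rl(r,\delta)$ is at least
\begin{equation}\label{eq:GV}
\RG(r,\delta):=\frac r{r+1}\left(1-\min_{0<s\le1}\frac{\ln W_r(s)-(r+1)\delta\ln s}{r\ln q}\right).
\end{equation}
Throughout, $h(x)=-x\ln x-(1-x)\ln(1-x)$, and $A(q)$ denotes Ihara's constant.

\subsection{Known results}
For classical codes, Tsfasman, Vl\u adu\c t and Zink \cite{TVZ82} exceeded the GV bound over fields of square size $q\ge49$. By restricting the alphabet, Zinoviev and Litsyn \cite{ZL85} obtained nonlinear codes that exceed it for every $q\ge46$. For smaller alphabets, the improvements we know of, such as \cite{JV04,Sa26,YZ26}, multiply the size of the code by a polynomial factor and leave the rate unchanged.

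For locally repairable codes, Barg, Tamo and Vl\u adu\c t \cite{BTV17} and Li, Ma and Xing \cite{LMX17} exceeded \eqref{eq:GV} over large fields of square size, under divisibility conditions on $r+1$. Ma and Xing \cite{MX19} proved, for all $q$ and $r$, that
\[
\Rl(r,\delta)\ge\frac r{r+1}\Big(1-\frac1{A(q)}\Big)-\delta .
\]
This exceeds \eqref{eq:GV} when $q$ is a large non-prime prime power and $r\ge c\log_2q$ with $c>1$. They gave a separate construction for prime fields, and observed that it does not appear to exceed \eqref{eq:GV}.

These improvements on \eqref{eq:GV} have two limitations. First, they need a large value of $A(q)$, and so do not apply to prime fields. Second, by the Drinfeld--Vl\u adu\c t bound \cite{DV83}, they all lie on or below the line
\begin{equation}\label{eq:line}
R=\frac r{r+1}\Big(1-\delta-\frac1{\sqrt q-1}\Big).
\end{equation}
For $r=2$, substituting $s=q^{-2/3}$ in \eqref{eq:GV} shows that this line stays below the GV bound for every $q\le121$.

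\subsection{Our results and comparison}
We prove the following bound, valid for all fields and all localities.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, let $r\ge1$ and put $Q=q^r$. For all $0<\delta<1$ and all $s,u\in(0,1]$,
\begin{equation}\label{eq:main}
\Rl(r,\delta)\ge\frac r{r+1}\cdot
\frac{\ln Q+\frac{\ln u}{A(Q)}+(r+1)\delta\ln s-\ln\Big(W_r(s)-1+\frac{(Q-1)u}{Q-u}\Big)}{\ln(Q/u)} .
\end{equation}
\end{theorem}

The choice $u=1$ recovers \eqref{eq:GV}. Note that \eqref{eq:main} involves $A(q^r)$ rather than $A(q)$. For $r\ge2$ this constant is at least $q-1$, whether or not $q$ is prime. This leads to our main result.

\begin{theorem}\label{thm:beat}
Let $q$ be a prime power, possibly a prime. Assume that either
\begin{itemize}
\item[(i)] $r=2$ and $q\ge11$, or
\item[(ii)] $r\ge2$ and $q\ge(2r+2)^{2r+2}$.
\end{itemize}
Then $\Rl(r,\delta)>\RG(r,\delta)$ for all $\delta$ in a nonempty open interval.
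\end{theorem}

To our knowledge, \eqref{eq:GV} had not previously been exceeded by linear codes over any prime field, nor by any codes for $q<49$. For small $q$ the gain is numerically small. For large $q$ it is a constant fraction of the gap to the Singleton type bound, and it occurs at almost all distances.

\begin{theorem}\label{thm:large}
Fix $r\ge2$ and $0<\varepsilon<1/2$, and let $q\to\infty$ through prime powers. Uniformly for $q^{-1+\varepsilon}\le\delta\le1-\varepsilon$,
\begin{align}
\Rl(r,\delta)&\ge\frac r{r+1}\left(1-\delta-\frac{(1+o(1))\,h(\delta)}{\ln(\delta q^{r+1})}\right),\label{eq:new}\\
\RG(r,\delta)&\le\frac r{r+1}\left(1-\delta-\frac{(1-o(1))\,h(\delta)}{\ln(q^{r})}\right).\label{eq:old}
\end{align}
In particular, for large $q$ the GV bound is exceeded on this whole interval.
\end{theorem}

For $\delta=q^{-\gamma}$ with $1/2<\gamma<1$, the line \eqref{eq:line} is below the GV bound when $q$ is large. So in that range Theorem \ref{thm:large} improves the earlier bounds over fields of square size too.

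The method also applies to codes without locality. Let $\alpha_q(\delta)$ be the largest asymptotic rate of $q$-ary codes, not necessarily linear, with relative distance $\delta$. Let $H_q(\delta)=(h(\delta)+\delta\ln(q-1))/\ln q$.

\begin{theorem}\label{thm:42}
For every integer $q\ge42$, we have $\alpha_q(\delta)>1-H_q(\delta)$ for all $\delta$ in a nonempty open subinterval of $(0,1-1/q)$.
\end{theorem}

The idea is as follows. The GV count is dominated by words of one type, in which a fraction $1/W_r(s)$ of the repair groups vanish completely. We identify each repair group with one symbol of an algebraic geometry code over $\F_{q^r}$, scaled by a random multiplier. After averaging over the multipliers and the divisor, no type of word is exponentially more frequent than in a random code. However, a function has no more zeros than poles, and this can exclude the dominant type altogether.

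The individual tools are known. Random inner maps go back to Thommesen \cite{Th83}. Randomizing the outer code for a fixed inner code appears in \cite{BJT01}, and with algebraic geometry outer codes in \cite{MK26}. These works aim to attain the GV bound, not to exceed it. Averaging over divisor classes is due to Vl\u adu\c t \cite{Vl87}; see also Xing \cite{Xi01}. The alphabet restriction in Theorem \ref{thm:42} follows \cite{ZL85}. Concatenation with a parity-check inner code is a standard source of locality \cite{LMWX22,Pa24,JF26}, but the usual product estimate for its distance does not reach \eqref{eq:GV}.

Our results have two restrictions. Unlike the constructions in \cite{BTV17,LMX17,MX19}, ours is probabilistic. Also, we do not exceed \eqref{eq:GV} for $q\le9$, and Theorem \ref{thm:beat}(ii) only reaches localities up to about $\ln q/(2\ln\ln q)$.

\subsection{Organization}
Section \ref{sec:pre} collects facts about function fields. Section \ref{sec:con} gives the construction and proves Theorem \ref{thm:main}. Section \ref{sec:beat} proves Theorems \ref{thm:beat} and \ref{thm:large}. Section \ref{sec:cl} proves Theorem \ref{thm:42}.

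\section{Preliminaries}\label{sec:pre}
The standard facts used here can be found in \cite[Chapters 1 and 5]{St09}. Let $F/\F_Q$ be a function field of genus $g\ge2$ with rational places $P_1,\dots,P_m$, where $m\ge1$.

\subsection{Riemann--Roch spaces and divisor classes}
For a divisor $G$, the space $\mL(G)=\{f\in F^*:(f)+G\ge0\}\cup\{0\}$ has dimension $\ell(G)\ge\deg G+1-g$. In each degree there are exactly $h_F$ divisor classes, where $h_F$ is the class number. By weak approximation, every class contains a divisor whose support avoids $P_1,\dots,P_m$.

\subsection{The zeta function}
For $|t|<1/Q$ we have
\[
Z(t)=\sum_{D\ge0}t^{\deg D}=\prod_P(1-t^{\deg P})^{-1}=\frac{L_F(t)}{(1-t)(1-Qt)}.
\]
Here $L_F(t)=\prod_{j=1}^{2g}(1-\gamma_jt)$ with $|\gamma_j|=\sqrt Q$. The functional equation gives $L_F(1/Q)=Q^{-g}h_F$.

\begin{lemma}\label{lem:zeta}
Put $c_F=2g\,e^{5+m/g}$. For $0<t\le(1-1/g)/Q$,
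\[
(1-t)^mZ(t)\le c_F\,h_F\,Q^{-g}(1-1/Q)^m .
\]
\end{lemma}

\begin{proof}
The left side is the Euler product over the places other than $P_1,\dots,P_m$, so it is nondecreasing in $t$. We may therefore take $t=(1-1/g)/Q$. On $[0,1/Q]$ the polynomial $L_F$ is positive and $|L_F'/L_F|\le2gQ/(\sqrt Q-1)$. Integrating over $[t,1/Q]$, which has length $1/(gQ)$, gives
\[
L_F(t)\le e^{2/(\sqrt Q-1)}L_F(1/Q)\le e^5Q^{-g}h_F.
\]
Finally, $1-Qt=1/g$ and $1/2\le1-t\le(1-1/Q)e^{1/g}$.
\end{proof}

\subsection{Ihara's constant}
By the definition of $A(Q)$, there are function fields over $\F_Q$ with $g\to\infty$ and $m/g\to A(Q)$. It is known that $0<A(Q)\le\sqrt Q-1$, with equality on the right when $Q$ is a square \cite{DV83,Ih81,TVZ82}. For a prime $p$ and $j\ge1$, it is proved in \cite{BBGS15} that
\begin{equation}\label{eq:bbgs}
A(p^{2j+1})\ge2\Big(\frac1{p^j-1}+\frac1{p^{j+1}-1}\Big)^{-1}\ge p^j-1.
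\end{equation}
If $q^r=p^{2j+1}$ with $r\ge2$, then $r\ge3$ and $p^j\ge p^{(2j+1)/3}\ge q$. Together with the square case, this gives
\begin{equation}\label{eq:A}
A(q^r)\ge q-1\qquad\text{for every prime power $q$ and every }r\ge2.
\end{equation}

\section{An asymptotic bound from function fields over extension fields}\label{sec:con}
We first choose the divisor. For a function $f$ that is regular at all $P_i$, let $w(f)$ be the number of indices $i$ with $f(P_i)\ne0$.

\begin{lemma}\label{lem:div}
Let $\lambda>0$, let $a\ge0$ be an integer, and let $0<t\le(1-1/g)/Q$. There is a divisor $G$ of degree $a$, whose support avoids all $P_i$, such that
\[
\sum_{0\ne f\in\mL(G)}\lambda^{w(f)}\le c_F\,Q^{1-g}\,t^{-a}\left[\Big(1-\frac1Q\Big)\Big(\lambda+\frac t{1-t}\Big)\right]^m .
\]
\end{lemma}

\begin{proof}
For an effective divisor $D$, let $w(D)$ be the number of $P_i$ outside its support. Multiplying local factors gives
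\[
\sum_{D\ge0}\lambda^{w(D)}t^{\deg D}=(1-t)^mZ(t)\Big(\lambda+\frac t{1-t}\Big)^m .
\]
In each class of degree $a$, choose a representative $G$ that avoids all $P_i$. The map $f\mapsto(f)+G$ is $(Q-1)$-to-one from $\mL(G)\setminus\{0\}$ onto the effective divisors of the class, and it preserves $w$. Summing over the $h_F$ representatives, we get
\[
\sum_G\sum_{0\ne f\in\mL(G)}\lambda^{w(f)}=(Q-1)\sum_{\substack{D\ge0\\ \deg D=a}}\lambda^{w(D)}
\le Q\,t^{-a}(1-t)^mZ(t)\Big(\lambda+\frac t{1-t}\Big)^m .
\]
Now apply Lemma \ref{lem:zeta} and take $G$ whose inner sum is at most the average.
\end{proof}

Let $B\subseteq\Sigma^L$ be a code over a finite alphabet $\Sigma$, with $2\le M:=|B|\le Q$. We use it as the inner code. Its distance enumerator is
\[
W(s)=\frac1M\sum_{b,b'\in B}s^{d(b,b')},
\]
which is the weight enumerator when $B$ is linear. For $s,u\in(0,1]$ put
\begin{equation}\label{eq:J}
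J=\kappa\ln\frac Qu-\frac{\ln u}{A(Q)}+\ln\Big(W(s)-1+\frac{(Q-1)u}{Q-u}\Big)-L\delta\ln s-\ln Q .
\end{equation}

\begin{prop}\label{prop:con}
Let $\kappa,\delta>0$, and suppose that $J<0$ for some $s\in(0,1]$ and $u\in(0,1)$. Then for infinitely many $m$ there is a code $C\subseteq B^m$ of length $n=Lm$ and minimum distance greater than $\delta n$, with
\[
|C|\ge\tfrac12\,Q^{\kappa m}(M/Q)^m.
\]
If $B$ is an $\F_q$-linear code and $M=Q$, then $C$ can be taken $\F_q$-linear.
\end{prop}

\begin{proof}
Take function fields over $\F_Q$ with $g\to\infty$ and $m/g\to A(Q)$. Apply Lemma \ref{lem:div} with
\[
\lambda=\frac{W(s)-1}{Q-1},\qquad t=\frac uQ,\qquad a=g+\lfloor\kappa m\rfloor .
\]
This is allowed once $g\ge1/(1-u)$. The resulting divisor has $\ell(G)\ge\kappa m$. Moreover,
\[
\Big(1-\frac1Q\Big)\Big(\lambda+\frac t{1-t}\Big)=\frac1Q\Big(W(s)-1+\frac{(Q-1)u}{Q-u}\Big)
\]
and $Q^{-g}t^{-a}\le u^{-g}(Q/u)^{\kappa m}$. Since $\ln c_F=o(m)$, it follows that
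\[
X:=s^{-\delta n}\sum_{0\ne f\in\mL(G)}\lambda^{w(f)}\le e^{m(J+o(1))}.
\]
So $X\le1/2$ for large $g$.

Fix a subset $U\subseteq\F_Q$ of size $M$ and a bijection $\varphi:U\to B$. Choose $\alpha_i\in\F_Q^*$ and $\beta_i\in\F_Q$, for $1\le i\le m$, uniformly and independently. Let $T$ be the set of $f\in\mL(G)$ such that $\alpha_if(P_i)+\beta_i\in U$ for all $i$. For $f\in T$ put
\[
c(f)=\big(\varphi(\alpha_1f(P_1)+\beta_1),\dots,\varphi(\alpha_mf(P_m)+\beta_m)\big)\in B^m .
\]
We have $\E|T|=Q^{\ell(G)}(M/Q)^m$.

Consider distinct $f,f'\in\mL(G)$. If $f(P_i)=f'(P_i)$, their common image under $z\mapsto\alpha_iz+\beta_i$ is uniform, and it lies in $U$ with probability $M/Q$. Otherwise the two images form a uniform ordered pair of distinct elements of $\F_Q$. In that case
\[
\frac1{Q(Q-1)}\sum_{b\ne b'}s^{d(b,b')}=\frac MQ\,\lambda
\]
is the expected contribution of block $i$ to $s^{d(c(f),c(f'))}$, counted as $0$ unless both images lie in $U$. By independence,
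\[
\E\Big[\mathbf 1_{\{f,f'\in T\}}\,s^{d(c(f),c(f'))}\Big]=(M/Q)^m\lambda^{w(f-f')}.
\]

Let $Y$ be the number of ordered pairs of distinct $f,f'\in T$ with $d(c(f),c(f'))\le\delta n$. Since $s\le1$, the last identity gives
\[
\E Y\le X\cdot\E|T|\le\tfrac12\E|T|.
\]
Hence $|T|-Y\ge\frac12\E|T|$ for some choice of the $\alpha_i$ and $\beta_i$. Delete from $T$ the first member of every pair counted by $Y$. The words $c(f)$ that remain form the required code.

In the linear case we have $U=\F_Q$ and $T=\mL(G)$, and we take $\varphi$ to be $\F_q$-linear. Then $c(f)-c(f')=c_0(f-f')$, where $c_0(f)=(\varphi(\alpha_if(P_i)))_i$. Thus $Y=Q^{\ell(G)}Y_0$, where $Y_0$ is the number of nonzero $f$ for which $c_0(f)$ has weight at most $\delta n$. As $\E Y_0\le1/2$, some choice gives $Y_0=0$. For this choice $c_0$ is injective, and $C=c_0(\mL(G))$ is the required linear code.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
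\begin{proof}
By continuity we may assume $u<1$, and we may assume that the right side of \eqref{eq:main} is positive. Let $B$ be the $[r+1,r,2]$ parity-check code over $\F_q$, so that $L=r+1$, $M=Q$ and $W=W_r$. Every subcode of $B^m$ has locality $r$. The inequality $J<0$ says exactly that $\kappa$ is less than the second fraction in \eqref{eq:main}. For each such $\kappa>0$, Proposition \ref{prop:con} gives linear codes of relative distance greater than $\delta$ and rate at least $\frac r{r+1}\kappa-o(1)$.
\end{proof}

\section{Exceeding the Gilbert--Varshamov bound for LRCs}\label{sec:beat}
We keep the inner code $B$ general for the moment. Given $s\in(0,1)$, put
\begin{equation}\label{eq:par}
\omega=W(s)-1,\quad\theta=\frac\omega{1+\omega},\quad\delta=\frac{sW'(s)}{L\,W(s)},\quad E=\ln W(s)-L\delta\ln s .
\end{equation}
We will use the identity $\ln W(s)=h(\theta)+\theta\ln\omega$. The function $y\mapsto\ln W(e^y)-L\delta y$ is convex, and its derivative vanishes at $y=\ln s$. Therefore
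\begin{equation}\label{eq:min}
E=\min_{0<\sigma\le1}\{\ln W(\sigma)-L\delta\ln\sigma\}\le\ln W(1)\le\ln Q .
\end{equation}

\begin{prop}\label{prop:crit}
With the notation \eqref{eq:par}, suppose that
\begin{equation}\label{eq:crit}
\Phi:=E-\theta\ln Q+(1-\theta)\frac{\ln Q}{Q-1}>\frac{\ln Q}{A(Q)} .
\end{equation}
Then there are $\kappa>1-E/\ln Q$ and $u\in(0,1)$ for which $J<0$.
\end{prop}

\begin{proof}
Let $\kappa_0=1-E/\ln Q$, which is nonnegative by \eqref{eq:min}. At $(\kappa,u)=(\kappa_0,1)$ we have $J=0$ and
\[
\frac{\partial J}{\partial u}=-\kappa_0-\frac1{A(Q)}+\frac{Q}{Q-1}(1-\theta)=\frac\Phi{\ln Q}-\frac1{A(Q)}>0 .
\]
So $J<0$ at $(\kappa_0,u)$ for $u$ slightly less than $1$. This remains true when $\kappa_0$ is increased slightly.
\end{proof}

For the rest of this section $B$ is the parity-check code and $Q=q^r$. Then $0<\delta<1-1/q$, and \eqref{eq:min} gives $\RG(r,\delta)=\frac r{r+1}(1-E/\ln Q)$. Hence \eqref{eq:crit} implies $\Rl(r,\delta)>\RG(r,\delta)$, by Proposition \ref{prop:con}. Both $J$ and $\RG$ are continuous in $\delta$, so this holds on an open interval. In view of \eqref{eq:A}, Theorem \ref{thm:beat} follows once we find $s\in(0,1)$ with
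\begin{equation}\label{eq:goal}
\Phi>\frac{r\ln q}{q-1}.
\end{equation}
As $s$ runs over $(0,1)$, the quantity $\omega$ takes every value in $(0,Q-1)$. So we may specify $s$ by specifying $\omega$.

\subsection{The proof of Theorem \ref{thm:beat}(i)}
\begin{proof}
Here $W(s)=1+3(q-1)s^2+(q-1)(q-2)s^3$. Choose $\omega=2/3$, so that $\theta=2/5$. Put $x=(q-2)s$ and $\pi=3/(3+x)$. Then $\omega=(q-1)s^2(3+x)$, which gives
\begin{equation}\label{eq:x}
x^2(3+x)=\frac{2(q-2)^2}{3(q-1)},
\end{equation}
as well as
\[
\frac\omega{s^3}=(q-1)(q-2)\frac{3+x}x,\qquad\frac1s=\frac{q-1}{q-2}\cdot\frac{3x(3+x)}2 .
\]
Since $sW'(s)=(3-\pi)\omega$, we have $E=h(\theta)+\theta\ln(\omega/s^3)+\theta\pi\ln s$. Using $\pi\le1$, we obtain
\[
E-\theta\ln Q\ge h(\theta)-\theta\Big(2\ln\frac q{q-2}+\psi(x)\Big),
\]
where
\[
\psi(x)=\frac3{3+x}\ln\frac{3x(3+x)}2+\ln\frac x{3+x}.
\]
Thus \eqref{eq:goal} holds provided that
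\begin{equation}\label{eq:T}
\psi(x)<\tau(q)+\frac{3\ln q}{q^2-1},\quad\text{where }\ \tau(q)=\frac52h\Big(\frac25\Big)-\frac{5\ln q}{q-1}-2\ln\frac q{q-2}.
\end{equation}

We have
\[
\psi'(x)=\frac3{(3+x)^2}\Big(3+\frac6x-\ln\frac{3x(3+x)}2\Big).
\]
The last factor is decreasing, positive at $5.1$ and negative at $5.2$. So $\psi$ increases up to a point $x_0\in(5.1,5.2)$ and then decreases. At $x_0$ that factor vanishes, so
\[
\max\psi=\frac3{3+x_0}\Big(3+\frac6{x_0}\Big)+\ln\frac{x_0}{3+x_0}\le\frac3{8.1}\Big(3+\frac6{5.1}\Big)+\ln\frac{5.2}{8.2}<1.1 .
\]
Both $\tau(q)$ and the root $x$ of \eqref{eq:x} increase with $q$. Evaluating at the endpoints of each range gives the following table.
\[
\begin{array}{c|c|c|c}
q&x\le&\psi(x)\le&\tau(q)\ge\\\hline
11&1.15&0.140&0.082\\
13&1.26&0.26&0.27\\
16\le q\le19&1.54&0.48&0.49\\
23\le q\le37&2.11&0.76&0.78\\
q\ge41&&1.10&1.11
\end{array}
\]
This proves \eqref{eq:T} for every prime power $q\ge13$. For $q=11$ we have $3\ln q/(q^2-1)>0.059$, so the right side of \eqref{eq:T} exceeds $0.141$ and the inequality holds again.
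\end{proof}

\subsection{The proof of Theorem \ref{thm:beat}(ii)}
\begin{proof}
Choose $\omega=q^{-1/2}$, so that $\theta=1/(\sqrt q+1)$. Put $x=(q-1)s$ and $\zeta=(W_{r-1}(s)-1)/\omega$. The words of $B$ that vanish in a given coordinate have weight enumerator $W_{r-1}$. Hence $sW_r'=(r+1)(W_r-W_{r-1})$, that is, $\delta=\theta(1-\zeta)$.

Formula \eqref{eq:W} gives
\[
(1+x)W_{r-1}(s)-W_r(s)=x(1-s)^r\le x\qquad\text{and}\qquad\omega\le(1+x)^{r+1}/q .
\]
The first relation says that $(1+x)\zeta\le1$. Combining it with the second and the hypothesis on $q$, we find
\[
\zeta\le(q\omega)^{-1/(r+1)}=q^{-1/(2r+2)}\le\frac1{2r+2}.
\]
Every word of $B$ has weight at most $r+1$, so $\omega\ge(Q-1)s^{r+1}$. Therefore
\[
E\ge h(\theta)+\theta\ln\omega+\theta(1-\zeta)\ln\frac{Q-1}\omega\ge h(\theta)+\theta\ln(Q-1)-\theta\zeta\ln\frac Q\omega .
\]
Since $\theta\le1/2$, we have $\theta\ln\frac Q{Q-1}\le(1-\theta)\frac{\ln Q}{Q-1}$. Also $h(\theta)\ge\frac\theta2\ln q$ and $\ln(Q/\omega)=(r+\frac12)\ln q$. It follows that
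\[
\Phi\ge\theta\ln q\,\Big(\frac12-\frac{2r+1}{4r+4}\Big)=\frac{\ln q}{(4r+4)(\sqrt q+1)} .
\]
This gives \eqref{eq:goal}, because $\sqrt q-1\ge(2r+2)^2-1>4r(r+1)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:large}}
\begin{proof}
In Theorem \ref{thm:main} take
\[
x=\ln q,\qquad s=\frac x{q-1},\qquad v=\frac{(1+x)^{r+1}}q,\qquad u=\frac{(1-\delta)v}\delta .
\]
For large $q$ we have $u\le q^{-\varepsilon}(1+\ln q)^{r+1}<1$. By \eqref{eq:W} we have $W_r(s)-1\le v$, and so
\[
W_r(s)-1+\frac{(Q-1)u}{Q-u}\le v+u=\frac u{1-\delta}.
\]
Furthermore,
\[
(r+1)\ln\frac1s\le\ln\frac Qv+(r+1)\ln\Big(1+\frac1x\Big)\le\ln\frac Qu+\ln\frac{1-\delta}\delta+\frac{r+1}x .
\]
Substituting these estimates and \eqref{eq:A} into \eqref{eq:main} yields
\[
\Rl(r,\delta)\ge\frac r{r+1}\left(1-\delta-\frac1{q-1}-\frac{h(\delta)+(r+1)\delta/\ln q}{\ln(Q/u)}\right).
\]
In our range $h(\delta)\ge\varepsilon\delta\ge\varepsilon q^{-1+\varepsilon}$. Hence $1/(q-1)=o(h(\delta)/\ln q)$ and $\delta/\ln q=o(h(\delta))$. Also $\ln(Q/u)\ge\ln(\delta q^{r+1})-(r+1)\ln(1+\ln q)$. This proves \eqref{eq:new}.

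For \eqref{eq:old}, use $W_r(s)\ge1+(Q-1)s^{r+1}$ and put $y=s^{r+1}$. The numerator in \eqref{eq:GV} is then at least
\[
\min_{y>0}\{\ln(1+(Q-1)y)-\delta\ln y\}=h(\delta)+\delta\ln(Q-1),
\]
which equals $\delta\ln Q+(1-o(1))h(\delta)$. The final assertion follows from $\ln(\delta q^{r+1})\ge(r+\varepsilon)\ln q$.
\end{proof}

\section{Classical codes over alphabets of size at least $42$}\label{sec: cl}\label{sec:cl}
We now let the inner code be a whole alphabet.

\begin{prop}\label{prop:cl}
Let $q\ge2$ be an integer and let $Q\ge q$ be a prime power. If
\begin{equation}\label{eq:cl}
\frac{q-1}Q+Q^{1/(Q-1)}>Q^{1/A(Q)},
\end{equation}
then $\alpha_q(\delta)>1-H_q(\delta)$ on a nonempty open subinterval of $(0,1-1/q)$.
\end{prop}

\begin{proof}
Take $L=1$ and $B=\Sigma$ with $|\Sigma|=q$, so that $W(s)=1+(q-1)s$. In \eqref{eq:par} we then have $\delta=\theta\in(0,1-1/q)$ and $E=H_q(\delta)\ln q$. For $s=Q^{-Q/(Q-1)}$,
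\[
\Phi=\ln W(s)+\frac{\ln Q}{Q-1}=\ln\Big(\frac{q-1}Q+Q^{1/(Q-1)}\Big).
\]
So \eqref{eq:cl} is condition \eqref{eq:crit}. Propositions \ref{prop:crit} and \ref{prop:con} now give
\[
\alpha_q(\delta)\ge\frac{\kappa\ln Q+\ln(q/Q)}{\ln q}>\frac{\ln q-E}{\ln q}=1-H_q(\delta).
\]
The same $\kappa$, $s$ and $u$ work for all nearby values of $\delta$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:42}}
\begin{proof}
Let $\ell$ be the least prime power with $\ell^2\ge q$, and put $Q=\ell^2$. Then $\ell\ge7$. The right side of \eqref{eq:cl} equals $\ell^{2/(\ell-1)}$, which decreases with $\ell$. Denote the left side by $\Lambda$. If $\ell=7$, then
\[
\Lambda\ge\frac{41}{49}+49^{1/48}>1.921>1.913>7^{1/3}.
\]
If $\ell\ge8$, let $\ell'$ be the preceding prime power. Then $q-1\ge\ell'^2$, so $\Lambda\ge(\ell'/\ell)^2+Q^{1/(Q-1)}$. There are four cases.
\begin{itemize}
\item For $\ell=8$, we have $\Lambda\ge\frac{49}{64}+64^{1/63}>1.83>8^{2/7}$.
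\item For $\ell=9$, we have $\Lambda>1+\frac{64}{81}>9^{1/4}$.
\item For $11\le\ell\le32$, we have $\ell'/\ell\ge13/16$, so $\Lambda>1.66>11^{1/5}$.
\item For $\ell\ge37$, we have $\ell'/\ell\ge1/2$, so $\Lambda>1.25>37^{1/18}$.
\end{itemize}
Thus \eqref{eq:cl} holds for every $q\ge42$.
\end{proof}

\begin{rmk}
When $Q=q$, the codes in Proposition \ref{prop:cl} are linear and the argument is essentially that of Vl\u adu\c t \cite{Vl87}. For $q=125$, the bound \eqref{eq:bbgs} gives $A(125)\ge48/7$, and
\[
\frac{124}{125}+125^{1/124}>2.031>2.023>125^{7/48}.
\]
So linear codes over $\F_{125}$ exceed the classical GV bound. This is the one non-prime field of size at least $49$ left open in \cite{BBGS15}.
\end{rmk}

\end{document}
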